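\documentclass{article}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title{Clifford Geometrodynamics in the Large}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Lisi's Clifford geometrodynamics, spinor fields arise as the BRST ghosts of a gauge
condition on a Clifford connection. Existing results reach this gauge only near an initial
hypersurface. It is shown here that, once enough flat Kaluza-Klein circles are added, the
gauge can be reached on any compact region of a globally hyperbolic spin spacetime, unless
the topology of the spinor bundle forbids it. In four dimensions there is no obstruction.
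The result extends to gauges in which the ghosts have mass and couple to prescribed
Yang-Mills and Higgs fields. An example shows that compactness cannot be dropped.
\end{abstract}

\section{Introduction}

A derivation of fields from gauge fixing is valid only where the gauge can be reached.
Lisi \cite{lisi} obtained anti-commuting spinors from the Clifford bundle by imposing
$\gamma^i\Omega_i=0$ on its connection, and later extended the ghost interpretation to
gauge and Higgs fields \cite{lisi2}. He observed that a Clifford valued solution of the
Dirac equation transforms a given connection into this gauge. But the solution must be
invertible at every point, and the Dirac equation does not preserve invertibility.

The same difficulty arises elsewhere. Arminjon and Reifler \cite{ar} proved that four
dimensional Dirac equations with different connections are related by a similarity
transformation near an initial hypersurface. Theirs is the closest earlier result.
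Nester's gauge for three-frames also depends on a spinor having no zeros \cite{nester}.
General position arguments produce solutions of full rank on large sets \cite{gw,ac}, but
only when there are more solutions than components, and a gauge transformation has to be
square.

This paper shows that Kaluza-Klein extension removes the difficulty on every compact region
of a globally hyperbolic spacetime. After adding enough circles, a gauge satisfying the
differential condition exists whenever any continuous gauge exists
(Theorem~\ref{th:gauge}). The dimension and the connection are arbitrary, and nothing is
assumed about smallness, symmetry or caustics. This is a stable form of the Oka principle
for the Dirac equation (Theorem~\ref{th:oka}). On the whole of spacetime it fails
(Theorem~\ref{th:no}).

The proof rests on two facts. A large matrix of solutions can be made invertible by a
correction involving only a bounded number of continuous functions. And any continuous
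function can be approximated locally by products of solutions, which appear as Schur
complements in a larger matrix of solutions. A large enough matrix therefore has room to
supply its own correction. Localizing products of waves where null geodesics cross is an
idea from inverse problems \cite{klu}. Encoding products in a linear matrix is Higman's
linearization \cite{higman}, and factoring sums of products by Clifford matrices is familiar
from commutative algebra \cite{hub}.

\section{Geometric framework}

Let $(M,g)$ be a connected, globally hyperbolic spin manifold of dimension $n\ge2$. The real
Clifford algebra $Cl_n$ has generators satisfying
\[
\gamma^\alpha\bullet\gamma^\beta=\eta^{\alpha\beta},\qquad
\eta=\operatorname{diag}(1,-1,\dots,-1),
\]
where $a\bullet b=\frac12(ab+ba)$ and $a\times b=\frac12(ab-ba)$. A vielbein gives the frame
$\gamma^i=\gamma^\alpha(e_\alpha)^i$. Extending the spin structure to the group
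$Cl_n^\star$ of invertible elements gives a principal bundle $\mathcal P$. A Clifford
connection $\partial_i+\frac12\Omega_i$ is any smooth connection on $\mathcal P$.

Fix also a reference $Cl_n^\star$ bundle $\mathcal Q$, with a connection
$\partial_i+\frac12A_i$ and a section $\Phi$ of its adjoint bundle. A \emph{gauge} is an
isomorphism $\Psi:\mathcal Q\to\mathcal P$. Locally it is an invertible Clifford field, and
it carries the frame and connection to
\[
\gamma'^i=\Psi^{-1}\gamma^i\Psi,\qquad
\Omega'_i=\Psi^{-1}\Omega_i\Psi+2\Psi^{-1}\partial_i\Psi .
\]
The new frame generally has mixed grade. Call the gauge \emph{restricted} if
\begin{equation}\label{eq:gauge}
\gamma'^i(\Omega'_i-A_i)-\Phi=0 .
\end{equation}
Lisi's condition is the case of trivial $\mathcal Q$ with $A=\Phi=0$. The left side of
(\ref{eq:gauge}) equals $2\Psi^{-1}D\Psi$, where
\begin{equation}\label{eq:D}
D\Psi=\gamma^i\left(\partial_i\Psi+\tfrac12\Omega_i\Psi-\tfrac12\Psi A_i\right)
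-\tfrac12\Psi\Phi .
\end{equation}
So restricted gauges are exactly the invertible solutions of $D\Psi=0$.

Let $\T^j$ be the flat product of $j$ spacelike circles of a fixed length $\ell$. All the
data pull back to $M\times\T^j$ through $Cl_n\subset Cl_{n+j}$, with periodic spin
structure and with vanishing internal components of $\Omega$ and $A$. A gauge, or a
restricted gauge, for one value of $j$ gives one for every larger value.

\begin{theorem}\label{th:gauge}
For a compact set $X\subset M$ the following are equivalent.
\begin{enumerate}
\item[(a)] For some $j$ there is a continuous gauge on $X\times\T^j$.
\item[(b)] For all large $j$ there is a smooth restricted gauge on a neighborhood of
$X\times\T^j$.
\end{enumerate}
The gauge in (b) can be chosen to depend on at most one internal coordinate. If $n\ge3$ and
the Cauchy surfaces of $M$ are noncompact, it can be chosen to depend on none.
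\end{theorem}

Condition (a) holds trivially if $\mathcal Q=\mathcal P$. To understand it for trivial
$\mathcal Q$, recall that the real algebra $Cl_{n+j}$ is isomorphic to the complex matrices
of size $2^{(n+j-1)/2}$ when $n+j\equiv3\pmod4$. The extension of $\mathcal P$ is then the
frame bundle of a sum of copies of the complex spinor bundle $S$ of $M$. Thus (a) says that
$S^{\oplus2^a}$ is trivial over $X$ for some $a$. This always holds for $n\le4$, because
$\det S$ is trivial and $M$ has the homotopy type of a complex of dimension at most three.
It fails for $\R^{1,3}\times K3$ when $X$ contains a copy of $K3$, because
$\mathrm{ch}_2(S)=\frac18\operatorname{rank}(S)\,p_1\ne0$.

Theorem~\ref{th:gauge} follows from a statement about general Dirac operators. Say that a
spacetime has \emph{no perfect focus} if, for any two distinct points, some inextendible
null geodesic through the first misses the second. This is the negation of strong
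refocusing \cite{kinlaw}.

\begin{theorem}\label{th:oka}
Let $Y$ be globally hyperbolic, of dimension $d\ge3$, with no perfect focus. Let $E$ and $F$
be complex vector bundles of rank $N$ over $Y$, and let $E$ carry a Clifford multiplication,
$\gamma(\xi)^2=g(\xi,\xi)$. Let $D$ be a smooth first order operator on $\Hom(F,E)$ with
\[
D(fu)=fDu+\gamma(df)u ,
\]
and let $W$ be the space of smooth solutions of $Du=0$ on $Y$. If $E$ and $F$ are isomorphic
over a compact set $X$, then for some power of two, $k$, there is a matrix
$T\in\Mat_k(W)$ such that $T(x):F_x^k\to E_x^k$ is invertible for every $x\in X$.
\end{theorem}

For example, let $\nabla$ and $\nabla'$ be two connections on $E=F$, and put
$Du=\gamma^i(\nabla_i\circ u-u\circ\nabla'_i)$. Then
$T^{-1}\circ\gamma^i\nabla_i\circ T=(T^{-1}\gamma^iT)\nabla'_i$. So for $k$ copies of the
Dirac equation, the Arminjon-Reifler equivalence holds on all of $X$.

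\begin{proof}[Proof of Theorem~\ref{th:gauge} from Theorem~\ref{th:oka}]
First, $M\times\T^1$ has no perfect focus. Take distinct points $x$ and $z$, and a null
geodesic through $x$ with constant internal coordinate. It misses $z$ if the internal
coordinates of $x$ and $z$ differ. If they agree, perturb the geodesic to have a small
internal velocity $\epsilon\ne0$. It meets the time slice of $z$ at an affine parameter $s$
that stays bounded as $\epsilon\to0$. Either $s=0$ or $0<|\epsilon s|<\ell$, and in both
cases it misses $z$.

Second, $M$ itself has no perfect focus if its Cauchy surfaces are noncompact. This is
Penrose's argument. Suppose all null geodesics through $x$ meet $z$, say in the future.
Beyond $z$ they enter $I^+(x)$, so $\partial J^+(x)$ lies in $J^+(x)\cap J^-(z)$ and is
compact. The projection of this achronal hypersurface to a Cauchy surface is open and
compact, so the Cauchy surface is compact.

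Assume (a), and take $Y=M$ or $Y=M\times\T^1$ as appropriate. Choose $j_0\ge1$ such that (a)
holds for $j_0$ and $n+j_0$ is even. Let $\mathbb S$ be the irreducible complex module of
$Cl_{n+j_0}$, and let $E$ and $F$ be the bundles with fiber $\mathbb S$ associated with
$\mathcal P$ and $\mathcal Q$. They are isomorphic over $X$, and hence over $X\times\T^1$.
Theorem~\ref{th:oka} applied to (\ref{eq:D}) gives $T$ and $k$.

Now take $n+j\equiv3\pmod4$ with $k'=2^{(j-j_0-1)/2}\ge k$. Then
$Cl_{n+j}\cong\End(\mathbb S^{k'})$, with $Cl_{n+j_0}$ acting diagonally. The direct sum of
$k'/k$ copies of $T$, constant in the remaining coordinates, is an invertible $Cl_{n+j}$
valued solution. This proves (b). The converse is immediate.
\end{proof}

\section{Dynamics}

This section and the next use the setting of Theorem~\ref{th:oka}. Fix Hermitian metrics on
$E$ and $F$, and write $|\cdot|$ for operator norms. A quantity depending on $\lambda$ is
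\emph{negligible} if it is $O(|\lambda|^{-p})$ for every $p$.

Choose a smooth time function $t$ whose slices are spacelike Cauchy surfaces \cite{bs}.
Since $D^2$ is normally hyperbolic, two standard results apply.
\begin{itemize}
\item The Cauchy problem for $Du=f$ is well posed in $C^\infty$, with finite propagation
speed \cite{ab}. For $f=0$ it is well posed for compactly supported data in $H^p$, for every
real $p$ \cite{bt}.
\item The singular support of a distributional solution of $Du=0$ is a union of inextendible
null geodesics \cite{dh}.
\end{itemize}
The Clifford relation shows that $\ker\gamma(\xi)=\operatorname{im}\gamma(\xi)\ne0$ for a
nonzero null covector $\xi$. It also shows that the kernels for two different null
directions span the fiber of $E$.

\paragraph{Beams.}
The following is the usual geometric optics construction \cite{lax}. Given a nonzero null
covector $\xi$ at $x$, choose a real function $\phi$ near $x$ with
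\[
g(d\phi,d\phi)=0,\qquad \phi(x)=0,\qquad d\phi(x)=\xi .
\]
In a thin slab $|t-t(x)|\le\delta$, its rays foliate a neighborhood of the central ray. Let
$\pi$ be the projection along the rays to the slice through $x$. One has
\[
D^2(e^{i\lambda\phi}u)=e^{i\lambda\phi}(i\lambda\mathcal T+D^2)u,\qquad
\mathcal T=\gamma(d\phi)D+D\gamma(d\phi),
\]
and $\mathcal T$ is an ordinary differential operator along the rays.

Given $v\in\Hom(F_x,\ker\gamma(\xi))$, solve $\mathcal Tu_*=0$ with $\gamma(\xi)u_*(x)=v$.
Call $a=\gamma(d\phi)u_*$ the \emph{amplitude}. Let $\Delta$ be a small closed ball about $x$
in its slice, and let the \emph{profile} $\rho$ be a smooth function supported in $\Delta$.
Put $u_0=(\rho\circ\pi)u_*$, and solve $\mathcal Tu_{p+1}=-D^2u_p$ with zero data on the
slice. Let $u$ be a Borel sum of $\sum(i\lambda)^{-p}u_p$. It is supported in the compact
union $K_\Delta$ of the ray segments through $\Delta$.

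The field $(i\lambda)^{-1}D(e^{i\lambda\phi}u)$ solves the Dirac equation in the slab up to an
error that is negligible with all derivatives. The exact solution $\psi_\lambda\in W$ with
the same Cauchy data will be called a \emph{beam}. The two differ negligibly in the slab. As
$\lambda\to\pm\infty$,
\begin{equation}\label{eq:beam}
\psi_\lambda=(\rho\circ\pi)\,a\,e^{i\lambda\phi}+O(|\lambda|^{-1})\ \text{ in the slab},
\qquad
\psi_\lambda=O(|\lambda|^d)\ \text{ on compact sets}.
\end{equation}
The second bound follows from the $H^d$ estimate and Sobolev embedding.

Define the \emph{tube} $\Lambda$ as the union of the null geodesics whose part in the slab
lies in $K_\Delta$. These geodesics form a compact family, and each is parametrized by
$t\in\R$. So $\Lambda$ is closed, and it decreases to the central geodesic as $\Delta$
shrinks to $x$.

The beam is negligible, with all derivatives, on compact sets disjoint from $\Lambda$. To see
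this, consider the data in $H^{-p}$, supported in $\Delta$, whose solutions are smooth in the
open slab outside $K_\Delta$. With the $H^{-p}$ norm and the $C^\infty$ seminorms on that
open set, they form a Fr\'echet space. By propagation of singularities their solutions are
smooth off $\Lambda$. By the closed graph theorem the resulting map to
$C^\infty(Y\setminus\Lambda)$ is continuous. Since $\phi$ has no critical point on $\Delta$,
the data of $|\lambda|^p\psi_\lambda$ are bounded in this Fr\'echet space. As $p$ is an
arbitrary positive integer, the claim follows.

\begin{lemma}\label{le:sep}
If $z\ne x$, the elements of $W$ that vanish near $x$ take every value at $z$.
\end{lemma}

\begin{proof}
Some null geodesic through $z$ misses $x$. So do the nearby ones, and since $d\ge3$ there are
at least two. Take a beam based at $z$ along either, with $\rho(z)=1$ and $x\notin\Lambda$.
On the slice through $x$, choose a cutoff $\zeta$ equal to one near $x$ and compactly
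supported off $\Lambda$. Subtract from $\psi_\lambda$ the solution with data
$\zeta\psi_\lambda$, which is negligible. The difference vanishes near $x$, and its value at
$z$ tends to an arbitrary $v\in\Hom(F_z,\ker\gamma(\xi))$. The two directions give a spanning
set of limits, and the attainable values form a linear subspace.
\end{proof}

\paragraph{Products of beams.}
The next lemma approximates a continuous function by a fixed number of products of fixed
length. The complexity of the function affects only the matrix size $\kappa$.

\begin{lemma}\label{le:prod}
Let $w\in W$ be invertible on a neighborhood $U$ of $x\in X$. There are an integer $m\ge2$ and
open neighborhoods $V\subset O\Subset U$ of $x$ with the following property. Let
$h\in C_c(V,\End F)$ and $\epsilon>0$. For every large power of two, $\kappa$, there are
families
\[
L_s^\omega(\lambda)\in\Mat_\kappa(W),\qquad 1\le s\le2m+1,\quad 1\le\omega\le2N^2,
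\]
such that, as $\lambda\to+\infty$:
\begin{enumerate}
\item[(i)] each $L_s^\omega$ is $O(\lambda^d)$ on $X$;
\item[(ii)] $|L_1|\cdots|L_m|$ and $|L_{m+1}|\cdots|L_{2m}|$ are uniformly negligible on
$X\setminus O$, even when the factors come from different $\omega$ and different $h$;
\item[(iii)]
$\displaystyle\limsup_{\lambda\to\infty}\,\sup_O\Big|\sum_\omega
(w^{-1}L^\omega_{2m+1})\cdots(w^{-1}L^\omega_1)-h\otimes1_\kappa\Big|\le\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take two different null geodesics through $x$. The point $x$ is isolated in their
intersection, so their other common points in $X$ form a compact set. Each of these points is
missed by some null geodesic through $x$. Adding finitely many geodesics therefore gives $m$
geodesics whose only common point in $X$ is $x$. Choose phases $\phi_s$ and projections
$\pi_s$ for them, and put $\phi_{m+s}=\phi_s$ and $\pi_{m+s}=\pi_s$.

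For amplitudes $a_s$ belonging to $\phi_s$, and for $u\in W$, consider
\[
R=(w^{-1}u)(w^{-1}a_{2m})\cdots(w^{-1}a_1).
\]
At $x$, each $a_s$ is an arbitrary linear map into a nonzero subspace of $E_x$, and $u$ is an
arbitrary linear map. Hence $R(x)$ can be any rank one endomorphism. Make $N^2$ such choices
so that the products $R_\alpha$ form a basis of $\End F_x$.

Choose $O$ so small that on $\overline O$ all the expansions (\ref{eq:beam}) apply, the
$R_\alpha$ form a basis, and $(\pi_1,\pi_2)$ is injective. The last is possible because
$d\pi_1$ and $d\pi_2$ have different one dimensional kernels at $x$. Then choose $\Delta$ so
small that $\Lambda_1\cap\dots\cap\Lambda_m\cap X\subset O$, and put
\[
V=O\cap\bigcap_s\pi_s^{-1}(\operatorname{int}\Delta).
\]

Given $h$, write $h=\sum h_\alpha R_\alpha$, and treat each $\alpha$ separately. Choose a
profile $0\le\rho\le1$ equal to one on every $\pi_s(\operatorname{supp}h)$. Then
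$\vartheta=\prod_{s=1}^{2m}\rho\circ\pi_s$ satisfies $\vartheta h_\alpha=h_\alpha$. By the
Stone-Weierstrass theorem, $h_\alpha$ is uniformly approximated on $\overline O$ by finite
sums
\[
\sum_c(f_c\circ\pi_1)(f'_c\circ\pi_2)
\]
with smooth $f_c$ and $f'_c$. For every large power of two, $\kappa$, there are
$\kappa\times\kappa$ matrices with $\Gamma_c\bullet\Gamma_{c'}=\delta_{cc'}$. Put
$G=\sum f_c\Gamma_c$ and $G'=\sum f'_c\Gamma_c$.

Start with the beams $L_s$ of amplitude $a_s$ and matrix profile $\rho1_\kappa$. Give them
frequency $\lambda$ for $s\le m$ and $-\lambda$ for $m<s\le2m$, and put
$L_{2m+1}=\frac12u\otimes1_\kappa$. Form two chains from these. In the first, multiply the
profile of $L_1$ by $G$ and that of $L_2$ by $G'$. In the second, multiply the profile of
$L_{m+1}$ by $G$ and that of $L_2$ by $G'$. The phases cancel in each chain, and $G$ and $G'$
occur in opposite orders in the two. By (\ref{eq:beam}), the sum of the two products
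converges uniformly on $O$ to
\[
\vartheta R_\alpha\otimes\big((G\circ\pi_1)\bullet(G'\circ\pi_2)\big)
=\vartheta\sum_c(f_c\circ\pi_1)(f'_c\circ\pi_2)\,R_\alpha\otimes1_\kappa .
\]
Summing over $\alpha$ gives (iii). Property (i) is part of (\ref{eq:beam}). For (ii), every
point of the compact set $X\setminus O$ has a compact neighborhood missing one of the tubes.
There one factor is negligible and the others are polynomially bounded.
\end{proof}

\section{The restricted gauge}

The correction that makes a matrix of solutions invertible can be kept of bounded size while
the matrix grows. Put $r=d$, and let $\Pi:F^{r+l}\to F^r$ be the projection to the first $r$
summands.

\begin{lemma}\label{le:def}
Every $x\in X$ has a neighborhood $U$ and a solution $w\in W$, invertible on $U$, with the
following property. For every $l\ge1$ there are $P\in\Mat_{r+l}(W)$,
$Z\in\Mat_{(r+l)\times2r}(W)$, and a continuous map $H:F^r\to F^{2r}$ over $X$, such that
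\[
P=w\otimes1\ \text{ and }\ Z=0\ \text{ on }U,\qquad
P+ZH\Pi\ \text{ is invertible on }X .
\]
\end{lemma}

\begin{proof}
The isomorphism $E\cong F$ extends to a neighborhood of $X$. Choose $w$ invertible at $x$.
Inside that neighborhood choose a coordinate ball $B$ about $x$, with $w$ invertible on
$\overline B$. By Lemma~\ref{le:sep} and compactness, there is a finite dimensional space
$W_0\subset W$ whose elements vanish on a neighborhood $U\subset B$ of $x$ and take every
value at each point near $X\setminus B$. None of these choices involves $l$.

Complex $p\times p'$ matrices of less than full rank form a finite union of submanifolds of
real codimension at least $2(|p-p'|+1)$. For $|p-p'|=Nr$ this exceeds $d$. So, by Sard's
theorem, for almost every $P_0\in\Mat_{r+l}(W_0)$ the matrix $P=w\otimes1+P_0$ is injective
on the last $l$ summands near $X\setminus B$. Take $P_0$ so small that $P$ is also invertible
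on $\overline B$.

On a neighborhood of $X\cup\overline B$, the quotient $Q=E^{r+l}/P(F^l)$ is a vector bundle
with $Q\oplus F^l\cong F^{r+l}$. Stably isomorphic complex bundles of rank at least $d/2$ over
a $d$ dimensional complex are isomorphic \cite[Ch.~9]{hus}. Hence there is an isomorphism
$\Theta:F^r\to Q$. The map $\bar P:F^r\to Q$ induced by $P$ is invertible near $\overline B$.
Since a ball is contractible and $GL(Nr,\C)$ is connected, $\Theta$ can be changed in a
slightly larger ball so that $\Theta=\bar P$ on $\overline B$.

By the same codimension count, almost every $Z\in\Mat_{(r+l)\times2r}(W_0)$ induces a
surjection $\bar Z:F^{2r}\to Q$ near $X\setminus B$. Let $\bar Z^+$ be a continuous right
inverse. Put $H=\bar Z^+(\Theta-\bar P)$ on $X\setminus B$, and $H=0$ on $X\cap\overline B$.
Then $P+ZH\Pi$ is injective on $F^l$ and induces $\Theta$ on the quotient, so it is
invertible.
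\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:oka}]
\emph{The blocks.} Apply Lemma~\ref{le:def} and then Lemma~\ref{le:prod} at each point of
$X$. Select finitely many of the resulting data $(w_\nu,U_\nu,O_\nu,V_\nu,m_\nu)$,
$1\le\nu\le J$, so that the $V_\nu$ cover $X$. Choose $\theta_\nu\in C_c(V_\nu)$ with sum one
on $X$.

Introduce a \emph{block} $(\nu,s)$ for each $\nu$ and each $1\le s\le2m_\nu+1$. Add spare
blocks until the total number $\beta$ is a power of two. Only now choose
\[
l\ge4N^2r^2\beta,\qquad\text{with $r+l$ a power of two}.
\]
Give each block $(\nu,s)$ the matrices $P,Z,H$ of Lemma~\ref{le:def} for this $l$ and this
$\nu$. Give the spare blocks those for $\nu=1$. In each block, call the first $r$ summands
\emph{ports} and the last $l$ summands \emph{wires}.

Let $T_0$ be the direct sum of the matrices $P$. The direct sum of the corrected matrices is
\[
\widetilde T=T_0+\sum_\tau Z_\tau h_\tau\Pi_\tau ,
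\]
and it is invertible on $X$. Here $\tau$ labels the $2r^2\beta$ entries $h_\tau$ of the
matrices $H$. The map $\Pi_\tau$ projects to a port, and $Z_\tau$ is a column of the matrix
$Z$ of the same block. Choose $\epsilon>0$ with
\begin{equation}\label{eq:eps}
2J\epsilon\,\sup_X|\widetilde T^{-1}|\,\sum_\tau\sup_X|Z_\tau|\le\tfrac12 .
\end{equation}

\emph{The couplings.} Extend each $h_\tau$ continuously beyond $X$. Apply
Lemma~\ref{le:prod} to every $\theta_\nu h_\tau$, with this $\epsilon$ and a common $\kappa$.
Tensor $T_0$, $\widetilde T$, the $Z_\tau$ and all projections with $1_\kappa$. Everything is
now fixed except $\lambda$.

There are at most $l$ pairs $(\tau,\omega)$, so each can be given its own wire in every block.
For fixed $(\nu,\tau,\omega)$, write $m=m_\nu$ and let $L_s$ be the corresponding chain. Let
$\iota_s$ be the inclusion of the assigned wire of block $(\nu,s)$ on the $E$ side, and
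$\Pi_s$ the projection to it on the $F$ side. Put $\Pi_0=\Pi_\tau$, and define
\begin{equation}\label{eq:T}
T=T_0+\sum_{\nu,\tau,\omega}\Big(\lambda^{-q}Z_\tau\Pi_{2m+1}
-\sum_{s=1}^{2m+1}\lambda^{q_s}\,\iota_sL_s\Pi_{s-1}\Big).
\end{equation}
The exponents are
\[
q=1+d\max_\nu m_\nu,\qquad q_1=-q,\qquad q_{m+1}=2q,\qquad q_s=0\ \text{ otherwise}.
\]
Every entry of $T$ is an exact solution, and its size $k=\beta(r+l)\kappa$ is a power of two.
It remains to show that $T$ is invertible on $X$ for large $\lambda$.

\emph{Active indices.} Fix $x\in X$, and call $\nu$ \emph{active} if $x\in O_\nu$. In the
blocks $(\nu,s)$ with $\nu$ active, $P=w_\nu\otimes1$ and $Z=0$. So the component of $Tv$ in
an assigned wire of such a block is exactly
\[
w_\nu\Pi_sv-\lambda^{q_s}L_s\Pi_{s-1}v .
\]
An unassigned wire has only the first term. The submatrix on all the wires of these blocks is
therefore triangular and invertible. Eliminate it by substituting
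$\Pi_sv=\lambda^{q_s}w_\nu^{-1}L_s\Pi_{s-1}v$. The powers of $\lambda$ cancel along each
chain, and the Schur complement is $T'+K$. Here $K$ consists of the terms of the sum in
(\ref{eq:T}) with $\nu$ inactive. The block diagonal matrix $T'$ is obtained by deleting the
eliminated wires from
\[
T_0+\sum_\tau Z_\tau\hat h_\tau\Pi_\tau,\qquad
\hat h_\tau=\sum_{\nu\ \mathrm{active}}\ \sum_\omega
(w_\nu^{-1}L_{2m+1})\cdots(w_\nu^{-1}L_1).
\]
Since $\theta_\nu(x)=0$ for inactive $\nu$, Lemma~\ref{le:prod}(iii) gives
$|\hat h_\tau-h_\tau\otimes1_\kappa|\le2J\epsilon$ for large $\lambda$. The eliminated wires
form a direct summand of $\widetilde T(x)$. Hence (\ref{eq:eps}) shows that $T'$ is
invertible, with $|T'^{-1}|\le2\sup_X|\widetilde T^{-1}|$.

\emph{Inactive indices.} The matrix $K$ need not be small, but its effect on the determinant
is. Regard each of its terms as a directed edge between blocks. For each inactive $\nu$ there
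are three kinds:
\begin{itemize}
\item \emph{inputs}, from any block to $(\nu,1)$, carrying $\lambda^{-q}L_1$;
\item \emph{steps}, from $(\nu,s-1)$ to $(\nu,s)$, carrying $\lambda^{q_s}L_s$;
\item \emph{outputs}, from $(\nu,2m+1)$ to any block, of size $O(\lambda^{-q})$.
\end{itemize}
The product of the norms around any closed walk is $O(\lambda^{-1})$. Indeed, all edges are
polynomially bounded. So by Lemma~\ref{le:prod}(ii) the product is negligible if the walk
contains, for one $\nu$, all of $L_1,\dots,L_m$ or all of $L_{m+1},\dots,L_{2m}$. Suppose it
contains neither list. Steps alone cannot form a closed walk, so there are two cases.

If the walk contains an input, the steps following that input stop before reaching $(\nu,m)$.
The next edge cannot be an output, so it is another input. The whole walk thus consists of
inputs, each followed by at most $m-2$ steps. Each such piece has size
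$O(\lambda^{(m-1)d-q})$.

If the walk contains no input, it consists of runs of steps, each followed by an output. Such
a run ends at $(\nu,2m+1)$. It cannot contain $L_{m+1}$, since it would then contain the whole
second list. So the factor $\lambda^{2q}$ is absent, and each piece has size
$O(\lambda^{md-q})$. In both cases every piece is $O(\lambda^{-1})$.

Since $T'^{-1}$ is bounded and block diagonal, expanding in closed walks gives
$\operatorname{tr}\big((T'^{-1}K)^p\big)=O(\lambda^{-1})$ for each $p\ge1$. Newton's
identities then give
\[
\det(1+T'^{-1}K)=1+O(\lambda^{-1}).
\]
The estimates of Lemma~\ref{le:prod} are uniform, and there are only finitely many possible
sets of active indices. So a single large $\lambda$ makes $T(x)$ invertible for all $x\in X$.
\end{proof}

\section{Infinite time}

Theorem~\ref{th:gauge} does not extend to the whole spacetime, even when every bundle is
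trivial.

\begin{theorem}\label{th:no}
On flat $M=\R\times(\R/\mathbb Z)^3$ there is a smooth Clifford connection for which no gauge
on all of $M\times\T^j$ satisfies $\gamma'^i\Omega'_i=0$, whatever the value of $j\ge0$.
\end{theorem}

\begin{proof}
Take the periodic spin structure, $\Omega_0=-2\mathcal V$, and vanishing spatial components.
Then $D\Psi=0$ reads
\[
\partial_t\Psi=(\mathcal H+\mathcal V)\Psi,\qquad
\mathcal H=-\gamma^0\sum_{a\ge1}\gamma^a\partial_a ,
\]
and $\mathcal H$ is skew-adjoint on every $H^p$. Identify $Cl_4$ with the $2\times2$
quaternion matrices by
\[
\gamma^0=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\gamma^a=\begin{pmatrix}0&\mathbf e_a\\\mathbf e_a&0\end{pmatrix},
\]
where $\mathbf e_1,\mathbf e_2,\mathbf e_3$ are the imaginary units. Write
$\mathbf x=x^a\mathbf e_a$.

\emph{A pulse.} Direct differentiation shows that
\[
u(t,\mathbf x)=\begin{pmatrix}t+\mathbf x&0\\\frac13\mathbf x-3t&1\end{pmatrix}
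\]
solves the free equation on $\R^4$. It is singular only at the origin. On the Euclidean unit
sphere it is homotopic, through invertible matrices, to
$\operatorname{diag}(t+\mathbf x,1)$. In the complexified regular representation of
$Cl_{4+j}$, this is a sum of copies of the defining and trivial representations of $SU(2)$.
So it represents a nonzero element of $\pi_3(GL(\C))=\mathbb Z$.

Let $\zeta(t)\in[0,1]$ be smooth, zero for $t\le-2$, and one for $t\ge-1$. Put
\[
\tilde u(t,\mathbf x)=u\big(\zeta t+\zeta-1,\ \zeta\mathbf x\big)\,u(-1,0)^{-1}.
\]
This field is invertible for $t<0$ and equals $1$ for $t\le-2$. Define $\mathcal V_*$ as
$(\partial_t\tilde u-\mathcal H\tilde u)\tilde u^{-1}$ for $t<0$ and as zero otherwise,
multiplied by a cutoff equal to one on $|\mathbf x|\le5$ and supported in $|\mathbf x|\le6$.
It is smooth and supported in $-2\le t\le-1$. By finite propagation speed, the solution with
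potential $\mathcal V_*$ and data $1$ at $t=-2$ equals $\tilde u$ on the unit ball.

\emph{An echo.} Any past evolution can be approximately undone, as in the time mirror of
\cite{reck}. Let $\mathcal U$ be the evolution for a potential $\mathcal V$ supported in
$0\le t\le t_*$. Since $\gamma^0$ anti-commutes with $\mathcal H$, the potential
$-\gamma^0\mathcal V(t_*-t)\gamma^0$ has evolution
$\mathcal U'=\gamma^0\mathcal U^{-1}\gamma^0$.

The group $Cl_4^\star$ is connected. Choose a smooth path $G:[0,1]\to Cl_4^\star$ from $1$ to
$\gamma^0$, constant near its ends, and put $G_\epsilon(t)=G(t/\epsilon)$. Let
$\mathcal K_\epsilon$ be the evolution over $[0,\epsilon]$ for the potential
$\dot G_\epsilon G_\epsilon^{-1}$. The time integral of the norm of this potential does not
depend on $\epsilon$, so the evolution is uniformly bounded on each $H^p$. Also
$\partial_t(G_\epsilon^{-1}\Psi)=G_\epsilon^{-1}\mathcal H\Psi$. Hence, in the norm of maps
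$H^{p+1}\to H^p$,
\[
\mathcal K_\epsilon=\gamma^0+O(\epsilon),\qquad
\mathcal K_\epsilon\mathcal U'\mathcal K_\epsilon\mathcal U=1+O(\epsilon).
\]

\emph{The connection.} Start at $t_{13}=0$, with $\mathcal V=0$ at earlier times. Suppose
$\mathcal V$ is defined up to $t_\nu$, where $\nu\ge13$. On $[t_\nu,t_\nu+3/\nu]$ use the pulse
\[
\nu\,\mathcal V_*\big(\nu(t-t_\nu)-2,\ \nu\mathbf x\big),
\]
whose support fits in the torus. Follow it with an echo of the whole history since $t=0$,
ending at $t_{\nu+1}$. Choose $\epsilon$ so that the evolution from $0$ to $t_{\nu+1}$ is
within $1/\nu$ of the identity, as a map $H^{p+1}\to H^p$, for all integers
$0\le p,j\le\nu$. Since $t_{\nu+1}>2t_\nu$, this defines a smooth potential for all time.

Let $\Psi$ be a smooth solution on $M\times\T^j$ whose value $\Psi_0$ at the origin is
invertible. Then $\Psi(t_\nu,\cdot)\to\Psi(0,\cdot)$ in $C^\infty$. With $y$ the internal
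coordinates, the rescaled fields
\[
\Psi\big(t_\nu+(t+2)/\nu,\ \mathbf x/\nu,\ y/\nu\big)
\]
solve the equation with potential $\mathcal V_*$ for $-2\le t\le1$ and $|\mathbf x|\le6$.
Their data at $t=-2$ converge locally in $C^\infty$ to the constant $\Psi_0$. So at $y=0$ they
converge uniformly on the unit ball to $\tilde u\Psi_0$. For large $\nu$ they represent a
nonzero element of $\pi_3$ on the unit sphere, and so they are singular somewhere inside it.
\end{proof}

\section{BRST}

The gravitational action of \cite{lisi} is
\[
I=\int|e|\,\langle R_{ij}\gamma^i\gamma^j\rangle,\qquad
R_{ij}=\partial_i\Omega_j-\partial_j\Omega_i+\Omega_i\times\Omega_j ,
\]
where $\langle\cdot\rangle$ is the scalar part. It takes the same value on primed and unprimed
fields. With anti-commuting Clifford fields $C,B$ and a multiplier $b$, the BRST
transformation of \cite{lisi} is
\[
\delta\gamma'^i=C\times\gamma'^i,\quad
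\delta\Omega'_i=-\partial_iC-\Omega'_i\times C,\quad
\delta C=\tfrac12CC,\quad \delta B=b,\quad \delta b=0,
\]
after absorbing a factor of $i$ into $B$. The first two rules follow from
$\delta\Psi=-\frac12\Psi C$, with the vielbein, $\Omega$, $A$ and $\Phi$ held fixed. Because
$\Psi$ is invertible, $(C,B,b)$ may be traded for
\[
\chi=\delta\Psi=-\tfrac12\Psi C,\qquad
\bar\chi=2B\Psi^{-1},\qquad
\bar\Psi=\delta\bar\chi=(2b-BC)\Psi^{-1}.
\]
The barred fields are independent variables. By (\ref{eq:D}), the action with the gauge
condition (\ref{eq:gauge}) is
\begin{equation}\label{eq:action}
I+\delta\!\int|e|\,\big\langle B\big(\gamma'^i(\Omega'_i-A_i)-\Phi\big)\big\rangle
=I+\int|e|\,\big\langle\bar\Psi D\Psi-\bar\chi D\chi\big\rangle .
\end{equation}
The multiplier imposes $D\Psi=0$ on an invertible field. Theorem~\ref{th:gauge} says exactly
when this constraint can be met on $X\times\T^j$ for large $j$, and the answer does not depend
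on the connection.

The ghost $\chi$ transforms as a spinor under local Lorentz rotations and obeys $D\chi=0$.
This is the curved spacetime Dirac equation, with the gauge field $A$ and the Higgs field
$\Phi$ acting from the right. For $n=4$, the choice $A=0$ and
$\Phi=2\mu\gamma^0\gamma^1\gamma^2$ gives the Dirac-Hestenes equation of mass $\mu$ for the
zero modes. In a restricted gauge
\[
\Psi^{-1}D(\Psi C)=\gamma'^i(\partial_iC+A_i\times C)+\Phi\times C ,
\]
which is the ghost operator of \cite{lisi} when $A=\Phi=0$.

Finally, let $M$ be Ricci flat, let $\Omega$ be the torsionless spin connection, and assume
condition (a). Then $M\times\T^j$ is Ricci flat, so $I$ is stationary under variations of the
vielbein. It is also stationary under all Clifford valued variations of $\Omega$, because the
frame is parallel and the variation is a divergence. Take $\Psi$ from Theorem~\ref{th:gauge},
and put $\bar\Psi=\bar\chi=\chi=0$. Every first variation of the last term of
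(\ref{eq:action}) then vanishes. In particular, every compact region of a four dimensional,
globally hyperbolic, spin vacuum spacetime lifts to a solution of the gauge fixed theory.

\section{Conclusion}

On compact regions, and with enough Kaluza-Klein dimensions, the only obstruction to the
derivation of spinor ghosts from the Clifford bundle is topological. It vanishes in four
dimensions, and in any dimension it is removed by using the spin bundle as the reference. The
ghosts may be given masses and couplings to background gauge and Higgs fields. Over infinite
time there is a further obstruction, which no number of circles removes.

The result has limits. The number of circles depends on the region and the fields, and the
proof gives no uniform bound for it. Whether such a bound exists is left open, as is the
existence of an example like Theorem~\ref{th:no} that solves the vacuum equations. The pairs
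$(\Psi,\chi)$ and $(\bar\chi,\bar\Psi)$ are BRST doublets, and no claim is made that the ghosts
are observable particles.

\begin{thebibliography}{99}

\bibitem{lisi} A.~G. Lisi, \emph{Clifford Geometrodynamics}, arXiv:gr-qc/0212041.

\bibitem{lisi2} A.~G. Lisi, \emph{Clifford bundle formulation of BF gravity generalized to the
standard model}, arXiv:gr-qc/0511120.

\bibitem{ar} M.~Arminjon and F.~Reifler, \emph{Four-vector vs.\ four-scalar representation of
the Dirac wave function}, arXiv:1012.2327.

\bibitem{nester} J.~M. Nester, J. Math. Phys. \textbf{30} (1989) 624; A.~Dimakis and
F.~M\"uller-Hoissen, Phys. Lett. A \textbf{142} (1989) 73.

\bibitem{gw} R.~E. Greene and H.~Wu, \emph{Embedding of open Riemannian manifolds by harmonic
functions}, Ann. Inst. Fourier \textbf{25} (1975) 215.

\bibitem{ac} G.~S. Alberti and Y.~Capdeboscq, \emph{Combining the Runge approximation and the
Whitney embedding theorem in hybrid imaging}, arXiv:1904.02081.

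\bibitem{klu} Y.~Kurylev, M.~Lassas and G.~Uhlmann, \emph{Inverse problems for Lorentzian
manifolds and non-linear hyperbolic equations}, arXiv:1405.3386.

\bibitem{higman} G.~Higman, \emph{The units of group-rings}, Proc. London Math. Soc.
\textbf{46} (1940) 231.

\bibitem{hub} J.~Herzog, B.~Ulrich and J.~Backelin, \emph{Linear maximal Cohen-Macaulay modules
over strict complete intersections}, J. Pure Appl. Algebra \textbf{71} (1991) 187.

\bibitem{kinlaw} P.~A. Kinlaw, \emph{Refocusing of light rays in space-time}, arXiv:1005.2591.

\bibitem{bs} A.~N. Bernal and M.~S\'anchez, \emph{Smoothness of time functions and the metric
splitting of globally hyperbolic spacetimes}, Commun. Math. Phys. \textbf{257} (2005) 43.

\bibitem{ab} L.~Andersson and C.~B\"ar, \emph{Wave and Dirac equations on manifolds},
arXiv:1710.04512.

\bibitem{bt} C.~B\"ar and R.~Tagne Wafo, \emph{Initial value problems for wave equations on
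manifolds}, Math. Phys. Anal. Geom. \textbf{18} (2015) 7.

\bibitem{dh} J.~J. Duistermaat and L.~H\"ormander, \emph{Fourier integral operators II}, Acta
Math. \textbf{128} (1972) 183; for systems, N.~Dencker, J. Funct. Anal. \textbf{46} (1982) 351.

\bibitem{lax} P.~D. Lax, \emph{Asymptotic solutions of oscillatory initial value problems},
Duke Math. J. \textbf{24} (1957) 627.

\bibitem{hus} D.~Husemoller, \emph{Fibre Bundles}, 3rd ed., Springer, 1994.

\bibitem{reck} P.~Reck, C.~Gorini, A.~Goussev, V.~Krueckl, M.~Fink and K.~Richter, \emph{Dirac
quantum time mirror}, Phys. Rev. B \textbf{95} (2017) 165421.

\end{thebibliography}

\end{document}
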